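\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\PD}{{\tt P}^{\Delta}}
\newcommand{\ED}{{\tt E}^{\Delta}}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[The semicircle law for ordered random walks]{The semicircle law for ordered random walks\\ and its universal variants}
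\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $k$ independent random walks on $\R$, conditioned to stay in strict order for ever, in the limit $k\to\infty$. If the steps have an exponential moment, the empirical measure at time $n$ obeys Wigner's semicircle law in the whole range $k=o(n)$. For a general initial configuration the limit is a free convolution. No convexity or exact solvability is assumed. We also find two families of limit laws that have no Brownian counterpart. For tails $\e^{-\lambda|y|^\gamma}$ with $\gamma<1$, the semicircle law sets in only at times of order $k^{2/\gamma-1}$, where the limit is the free convolution of an Ullman distribution with a semicircle. For $\gamma>1$ and $k/n\to\infty$, the walkers spread on the scale $n(\log(k/n))^{1/\gamma}$, and the limiting density is proportional to $\e^{-|y|^\gamma}$. An important ingredient is a comparison of the harmonic function of the ordered walk with the Vandermonde determinant that is uniform in $k$.
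\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Wigner's law and ordered paths}

Dyson \cite{Dy62} found that the eigenvalues of a $k\times k$ Hermitian Brownian motion form a diffusion in the \emph{Weyl chamber}
$$
W=\{x\in\R^k\colon x_1<\dots<x_k\}.
$$
This diffusion, \emph{Dyson's Brownian motions}, is the Doob transform of $k$ independent Brownian motions, killed on leaving $W$, by the Vandermonde determinant $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Wigner's theorem is therefore also a statement about conditioned paths. If $k$ is large and the particles start near the origin, then their positions at time $n$, divided by $\sqrt{nk}$, are spread according to the semicircle law. From a general initial profile one obtains the free convolution of that profile with the semicircle law \cite{Pa72,Bi97}.

It is natural to ask how much of this survives for random walks. For a few step distributions the conditioned walk is exactly solvable \cite{KOR02}, and then the limit of many walkers can be analysed in detail; see, e.g., \cite{GH24} for Bernoulli steps. For general steps, the conditioned process was constructed by Eichelsbacher and K\"onig \cite{EK08}, who called it the \emph{ordered random walk}. They proved that it converges to Dyson's Brownian motions when $k$ is fixed. Denisov and Wachtel \cite{DW10} reduced the assumptions to the essentially optimal moment condition. The limit $k\to\infty$ was proposed in \cite{EK08} as the next problem, in the expectation that it would produce universal variants of the semicircle law.

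To our knowledge, the existing results on this problem for general steps need $k$ to be very small compared with $n$. Baik and Suidan \cite{BS07} obtained random matrix limits for ordered bridges when $n$ is superexponential in $k$. Denisov, FitzGerald and Wachtel \cite{DFW24} considered continuous-time walks with an exponential moment and a log-concave step density (or a related likelihood ratio condition). They proved the semicircle law for $k= n^a$ with $a<1/16$, and convergence to the Airy line ensemble for $a<3/50$. These works approximate the walks by Brownian motions with high probability, which requires a polynomially large distance between neighbouring walkers.

The present paper proves the semicircle law as soon as the typical distance $\sqrt{n/k}$ between neighbours tends to infinity, however slowly. It also shows that the expected variants exist. Two further families of limit laws appear, and both depend on the step distribution only through its tails.

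\subsection{The limit laws}

Let $Y_i(t)$, $1\le i\le k$, $t\in\N$, be independent copies of a real random variable $Y$. Put $S(n)=Y(1)+\dots+Y(n)\in\R^k$ and, under $\P_x$, $X(n)=x+S(n)$. Let $\tau=\inf\{n\colon X(n)\notin W\}$. We always impose the

\smallskip
\noindent\textbf{Centering Assumption.} \emph{$\E Y=0$ and $\E Y^2=1$.}
\smallskip

All moments of $Y$ will be finite. By \cite{EK08} and \cite[Prop.~4]{DW10}, the limit
\begin{equation}\label{Vdef}
V(x)=\lim_{n\to\infty}V_n(x),\qquad V_n(x)=\E_x[\Delta(X(n));\tau>n],\qquad x\in W,
\end{equation}
exists, is positive, and is harmonic for the walk killed at $\tau$. The ordered walk is the Doob transform
$$
\hP_x(A)=\frac1{V(x)}\,\E_x[V(X(n));A,\tau>n],\qquad A\in\sigma(X(1),\dots,X(n)).
$$
It is also the limit of $\P_x(\,\cdot\mid\tau>N)$ as $N\to\infty$. In order to start from arbitrary points of $W$, we use the following mild condition. It holds for all lattice walks and for all piecewise continuous densities.

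\smallskip
\noindent\textbf{Regularity Assumption.} \emph{The law of $Y$ has at least two atoms, or it dominates a positive multiple of Lebesgue measure on some interval.}
\smallskip

We write $\mu[y]=\frac1k\sum_i\delta_{y_i}$ for the empirical measure of $y\in\R^k$, $\sigma_t$ for the centered semicircle law of variance $t$, and $\boxplus$ for free additive convolution. For $\gamma\in(0,1)$ and $\lambda>0$, the \emph{Ullman distribution} $\upsilon=\upsilon_{\gamma,\lambda}$ (see \cite{ST97}) has the density
\begin{equation}\label{ullman}
y\mapsto\frac{\gamma}{\pi r^\gamma}\int_{|y|}^r\frac{u^{\gamma-1}\,\dd u}{\sqrt{u^2-y^2}}\quad\text{on }[-r,r],\qquad\text{where }r^\gamma=\frac1\lambda\int_0^1\frac{u^{\gamma-1}\,\dd u}{\sqrt{1-u^2}}.
\end{equation}

\begin{theorem}\label{main}
Let $k\to\infty$, and let $n\in\N$ and $x\in W$ depend on $k$. The following limits hold weakly, in $\hP_x$-probability.
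\begin{enumerate}
\item[(i)] \emph{(Semicircle law.)} Assume the Regularity Assumption and $\E\e^{\lambda|Y|}<\infty$ for some $\lambda>0$. If $k/n\to0$ and $\mu[x/\sqrt{nk}]$ converges weakly to a probability measure $\mu$, then
$$
\mu\big[X(n)/\sqrt{nk}\,\big]\longrightarrow\mu\boxplus\sigma_1 .
$$
In particular, the limit is $\sigma_1$ if $\|x\|_\infty=o(\sqrt{nk})$.

\item[(ii)] \emph{(Heavy tails.)} Assume that $\log\P(Y\in[y,y+h])\sim-\lambda|y|^\gamma$ as $|y|\to\infty$, for some $\gamma\in(0,1)$ and $\lambda,h>0$. Let $\|x\|_\infty=o(k^{1/\gamma})$. If $n/k^{2/\gamma-1}\to t\in(0,\infty)$, then
$$
\mu\big[X(n)/k^{1/\gamma}\big]\longrightarrow\upsilon_{\gamma,\lambda}\boxplus\sigma_t .
$$
If $n/k^{2/\gamma-1}\to\infty$, then $\mu[X(n)/\sqrt{nk}]\to\sigma_1$.

\item[(iii)] \emph{(Dense regime.)} Assume that $Y$ has a density $\e^{-U}$, where $U\in C^1(\R)$ is convex near $+\infty$ and near $-\infty$, and $U(y)\sim\lambda|y|^\gamma$ as $|y|\to\infty$, for some $\gamma>1$ and $\lambda>0$. If $k/n\to\infty$ and $\|x\|_\infty=O(n)$, then
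$$
\mu\big[X(n)/a_{n,k}\big]\longrightarrow\frac{\e^{-|y|^\gamma}\,\dd y}{2\,\Gamma(1+1/\gamma)},\qquad\text{where }a_{n,k}=n\Big(\frac{\gamma}{\lambda(\gamma-1)}\log\frac kn\Big)^{1/\gamma}.
$$
\end{enumerate}
\end{theorem}

The condition $k=o(n)$ in (i) cannot be replaced by $k=O(n)$. For instance, if $Y$ is uniform on $[-\sqrt3,\sqrt3]$ and $k=n$, the walkers cannot even reach the ends of the support of the semicircle. In (iii), the time $n$ may be fixed. For Gaussian steps, (i) and (iii) say that the profile is a semicircle of variance $nk$ if $k\ll n$, and a \emph{Gaussian} of variance $2n^2\log(k/n)$ if $k\gg n$.

Here is the heuristic picture. At a small density $\rho$, keeping the order costs $\pi^2\rho^2/6$ per walker and step, whatever the step distribution is. This leads to (i). At a large density it costs about $\log\rho$, and the walkers escape by making large steps over a long period. This leads to (iii). If the tails are heavier than exponential, it is cheaper to separate in a single jump. That jump has approximately the density $\Delta(y)\prod_i\e^{-\lambda|y_i|^\gamma}$, whose equilibrium measure is $\upsilon$. This leads to (ii).

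The function $V$ is not explicit. For fixed $k$ it is known that $V(x)\sim\Delta(x)$ if all gaps $x_{i+1}-x_i$ diverge \cite{DW10}. In \cite{DFW24} this was extended to gaps that are polynomially large in $k$. Our second result shows that, on the scale $k^2$ that matters for empirical measures, a large constant suffices. We call $x$ \emph{$a$-separated} if all its gaps are at least $a$.

\begin{theorem}\label{Vthm}
Assume that $\E\e^{\lambda|Y|}<\infty$ for some $\lambda>0$. There are $c,C>0$, depending only on the law of $Y$, such that, for all $k,a\ge C$ and all $a$-separated $x$,
$$
\Big|\log\frac{V(x)}{\Delta(x)}\Big|\le Ck^2\min(a,k)^{-c}.
$$
\end{theorem}

Theorem~\ref{Vthm} follows from Proposition~\ref{lower} and Corollary~\ref{Vupper}. Parts (i) and (ii) of Theorem~\ref{main} are proved in Sections~\ref{sec-i} and~\ref{sec-ii}, and part (iii) in Section~\ref{sec-dense}.

Our main tool is an exponential supermartingale for the killed walk, built from the logarithmic potential of a free convolution. Only small groups of walkers are coupled with Brownian motions, and only over short periods, so the coupling is allowed to fail in many places. Several ideas come from earlier work. Absorbing coupling errors by widening all gaps is a device of \cite{DW10}. The cost $\pi^2\rho^3/6$ per unit area is the one in Matytsin's action \cite{Ma94,GZ02}, and we evaluate it by dividing space into boxes, as in Thomas--Fermi theory \cite{LS77}. Lemma~\ref{slabs} is an elementary substitute for the correlation inequality of Nakamura and Tsuji \cite{NT25}. The deformations in Section~\ref{sec-dense} are one-sided Schwinger--Dyson relations, in the spirit of the configuration-dependent shifts of \cite{Ri07}.

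We do not treat local statistics, nor the range $k\asymp n$, where we expect the limit to depend on the whole step distribution. In the setting of (ii), the range $n\ll k^{2/\gamma-1}$ also remains open; we expect the limit $\upsilon$ there.

The paper is organised as follows. Section~\ref{sec-tools} collects our tools. Section~\ref{sec-lower} bounds $V$ from below, and Section~\ref{sec-upper} contains the supermartingale and the upper bounds. These are combined in Section~\ref{sec-LLN}. Section~\ref{sec-dense} treats the dense regime.

\section{Tools}\label{sec-tools}

In Sections~\ref{sec-tools}--\ref{sec-LLN} we fix $\gamma\in(0,1]$ and assume that
$$
\lambda_*=\sup\{\lambda\colon\E\e^{\lambda|Y|^\gamma}<\infty\}>0.
$$
In particular, $\E|Y|^p\le(Cp)^{p/\gamma}$ for $p\ge1$. Throughout, $k$ is large. The positive constants $c$ and $C$ may change from line to line, and they never depend on $k$, $n$ or $x$. We write $|\cdot|$ for the Euclidean norm and $\iota=(1,2,\dots,k)$.

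\subsection{Random walks}

Write $x\preceq y$ if every gap of $x$ is at most the corresponding gap of $y$. Using the same steps for both starting points, one sees that
\begin{equation}\label{mono}
x\preceq y\quad\Longrightarrow\quad V_n(x)\le V_n(y)\ \text{ and }\ V(x)\le V(y).
\end{equation}

By Sakhanenko's inequality \cite{Sa06}, for any $p>2$ one can couple $S_1$ with a Brownian motion $B_1$ such that $\P(\max_{m\le\ell}|S_1(m)-B_1(m)|>y)\le(Cp)^{2p}\ell\,\E|Y|^p\,y^{-p}$. Taking for $p$ a small power of $\ell$, we get a coupling with
\begin{equation}\label{coupling}
\P\Big(\sup_{t\le\ell}|S_1(\lfloor t\rfloor)-B_1(t)|>\ell^{1/8}\Big)\le\exp(-\ell^{c}),\qquad \ell\ge C.
\end{equation}
(This also follows from the Koml\'os--Major--Tusn\'ady theorems.)

There is $r_*$ such that, for $r\ge r_*$, $t\in\N$ and $|u|\le t/r_*$,
\begin{equation}\label{tube}
\P\Big(\max_{s\le t}|S_1(s)-su/t|\le r\Big)\ge\exp\big(-C(1+t/r^2+u^2/t)\big).
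\end{equation}
Indeed, we may replace $r$ by $\min(r,t/|u|)$, so that the line $s\mapsto su/t$ has slope at most $1/r$. By Donsker's theorem, a walk that starts within $r/2$ of such a line has probability at least $c$ of staying within $r$ for $\lceil r^2\rceil$ steps and ending within $r/2$. Now iterate.

\subsection{Dyson's Brownian motions and log-concavity}

Call a random vector $\xi$ \emph{strongly log-concave} if it has a log-concave density with respect to the standard Gaussian measure. Then, for every $1$-Lipschitz function $f$ (see \cite{Le01}),
\begin{equation}\label{conc}
\E\,\e^{\theta(f(\xi)-\E f(\xi))}\le\e^{\theta^2/2},\qquad\theta\in\R.
\end{equation}

\begin{lemma}[Restriction to slabs]\label{slabs}
There are universal constants $h_*,C$ with the following property. If $\xi\in\R^d$ is strongly log-concave with mean $m$, and $h_1,\dots,h_d\ge h_*$, then
$$
\E\big[\e^{\theta\cdot(\xi-m)};\,|\xi_j-m_j|\le h_j\text{ for all }j\big]\ge\exp\Big(-C\sum_j\e^{-h_j^2/2}\Big),\qquad\theta\in\R^d.
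$$
\end{lemma}

\begin{proof}
Let $A_j$ be the event that the first $j$ constraints hold, and put $\psi_j=\inf_\theta\E[\e^{\theta\cdot(\xi-m)};A_j]$. By Jensen's inequality, $\psi_0=1$. The point $m$ is interior to the convex support of $\xi$ on $A_j$, so the infimum is attained. Let $\P_j$ be the normalised tilted law on $A_j$ at the minimiser. It is strongly log-concave with mean $m$. Hence $q=\P_j(A_{j+1}^{\rm c})\le2\e^{-h_{j+1}^2/2}$ by \eqref{conc}.

For any $\theta$, the variable $w=\theta\cdot(\xi-m)$ is centered and log-concave under $\P_j$. If $s^2$ is its variance, the equivalence of moments of log-concave variables gives $\E_jw_+^2\ge cs^2$ and $\E_jw^4\le Cs^4$. From $\e^w\ge1+w+w_+^2/2$ and the Cauchy--Schwarz inequality,
$$
\E_j[\e^w;A_{j+1}]\ge1-q-s\sqrt q+\tfrac12(c-C\sqrt q)s^2\ge1-Cq
$$
if $q$ is small. Thus $\psi_{j+1}\ge(1-Cq)\psi_j$.
\end{proof}

Let $Z$ denote Dyson's Brownian motions, started at $z\in W$ under $\PD_z$. Let $\varphi_t$ be the density of the centered Gaussian law on $\R^k$ with covariance $t\cdot{\rm Id}$. For $0=t_0<t_1<\dots<t_J$, the density of $(Z(t_1),\dots,Z(t_J))$ at $(v^1,\dots,v^J)\in W^J$ is
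\begin{equation}\label{DBMdens}
\frac{\Delta(v^J)}{\Delta(z)}\prod_{j=1}^J\varphi_{t_j-t_{j-1}}(v^j-v^{j-1}),\qquad v^0=z,
\end{equation}
multiplied by the probability that the interpolating Brownian bridges stay in $W$. This probability is log-concave by Pr\'ekopa's theorem, and so is $\Delta$ on $W$. Hence the vector of normalised increments of $Z$ is strongly log-concave.

Moreover, $Z(t)$ is distributed as the spectrum of ${\rm diag}(z)+\sqrt t H$, where $H$ is a GUE matrix with entries of variance one. Weyl's inequality and $\E\|H\|\le C\sqrt k$ give
\begin{equation}\label{speed}
|\ED_z Z_i(t)-\ED_z Z_i(s)|\le C\sqrt k\,(\sqrt t-\sqrt s),\qquad 0\le s\le t.
\end{equation}
If $z$ is $a$-separated, we also have
\begin{equation}\label{speed2}
|\ED_zZ(t)-z|\le Ct\sqrt k/a.
\end{equation}
To see this, put $m=\ED_zZ(t)$. The relative entropy of $Z(t)$ with respect to $\varphi_t(\cdot-z)$ is at least $|m-z|^2/(2t)$. By \eqref{DBMdens} and concavity it is at most $\nabla\log\Delta(z)\cdot(m-z)$. Finally, $|\nabla\log\Delta(z)|^2=\sum_{i\ne j}(z_i-z_j)^{-2}\le Ck/a^2$.

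\subsection{Logarithmic potentials}

For compactly supported measures $\mu,\nu$ of mass $k$ and for $\eta>0$, put
$$
K_\eta(\mu,\nu)=\iint\log|u-v+\ii\eta|\,\mu(\dd u)\nu(\dd v).
$$
This is the mutual logarithmic energy of the convolutions of $\mu$ and $\nu$ with the Cauchy law of width $\eta/2$. The concavity of the logarithmic energy gives
\begin{equation}\label{concave}
\tfrac12K_\eta(\mu,\mu)\le K_\eta(\mu,\nu)-\tfrac12K_\eta(\nu,\nu).
\end{equation}
Our smoothed version of $\log\Delta$ is
$$
\Ecal_b(x)=\tfrac12K_{kb}(k\mu[x],k\mu[x])=\frac12\sum_{i,j=1}^k\log|x_i-x_j+\ii kb|.
$$
It is $1/b$-Lipschitz in each coordinate.

Given $\nu$, put $\nu_t=k\,((\nu/k)\boxplus\sigma_{kt})$. For $\Im z>0$ let $\Lcal(t,z)=\int\log(z-y)\,\nu_t(\dd y)$ and $G=\partial_z\Lcal$. By \cite{Bi97},
\begin{equation}\label{burgers}
G(t,z)=G(0,z-tG(t,z)),\qquad\partial_t\Lcal=-\tfrac12G^2,\qquad|G(t,z)|\le\sqrt{k/t}.
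\end{equation}
The function $\rho_{t,\eta}(y)=-\frac1\pi\Im G(t,y+\ii\eta)$ is the density of the convolution of $\nu_t$ with the Cauchy law of width $\eta$. For fixed $\eta$ we have
\begin{equation}\label{production}
\partial_t\,\tfrac12K_\eta(\nu_t,\nu_t)=\frac{\pi^2}3\int\rho_{t,\eta/2}^3\ge\frac{\pi^2}3\int\rho_{t,\eta}^3.
\end{equation}
Indeed, along the line $\Im z=\eta/2$, \eqref{burgers} gives $\partial_t\rho+\partial_y(\rho\Re G)=0$. So the derivative equals $\int\rho(\Re G)^2$. This is $\frac{\pi^2}3\int\rho^3$, because $G^3$ integrates to zero along the line. The inequality holds because convolution contracts $L^3$.

\section{Lower bounds for $V$}\label{sec-lower}

\subsection{Separated starting points}

We let the walk follow Dyson's Brownian motions at a sparse sequence of times. All gaps carry a safety margin that grows slowly.

\begin{prop}\label{lower}
For $a\ge C$ and every $a$-separated $x$, we have $\log V(x)\ge\log\Delta(x)-Ck^2a^{-c}-Ck$.
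\end{prop}

\begin{proof}
Put $r_0=\sqrt a$, $z=x-4r_0\iota$ and $t_1=\lceil k\sqrt a\rceil$. For $j\ge1$ define
$$
g_j=\sqrt{t_j/k},\qquad\ell_j=\lfloor g_j^{1.98}\rfloor,\qquad t_{j+1}=t_j+\ell_j,\qquad r_j=2r_0+g_j^{0.995}-g_1^{0.995}.
$$
Then $r_j\ge g_j^{0.995}$. All these quantities are large if $a$ is large. Fix $J\ge2$. For $v=(v^1,\dots,v^J)\in W^J$ put $y^j=v^j+r_j\iota$. Call $v$ \emph{admissible} if $\|y^{j+1}-y^j\|_\infty\le(\frac1{10}\ell_j\log\ell_j)^{1/2}$ for all $j<J$.

\emph{Step 1: one block.} Let $\ell$ be large. Let $I'$ and $I$ be intervals of lengths at most $\ell^{1/4}$ and exactly $\ell^{1/4}$, at distance at most $(\frac1{10}\ell\log\ell)^{1/2}$. Then, for all $u,u'\in I'$,
\begin{equation}\label{oneblock}
\P\Big(u+S_1(\ell)\in I,\ \max_{s\le\ell}|S_1(s)|\le\ell^{0.501}\Big)\ge(1-\ell^{-1/6})\,\P(u'+B_1(\ell)\in I).
\end{equation}
Indeed, the Gaussian probability is at least $c\ell^{-0.3}$. It changes by a factor $1+O(\ell^{-1/4}\sqrt{\log\ell})$ when $u'$ is replaced by $u$. The Berry--Esseen error is $O(\ell^{-1/2})$. The maximum is too large with probability $O(\ell^{-1})$, since all moments are finite.

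\emph{Step 2: all blocks but the first.} Put $\Pi=\prod_{j\geq1}(1-\ell_j^{-1/6})^k$. We claim that, for every $v^1\in W$,
\begin{equation}\label{shadow}
V_{t_J-t_1}(y^1)\ge\Pi\int_{\{v\text{ admissible}\}}\Delta(v^J)\prod_{j=1}^{J-1}\varphi_{\ell_j}(y^{j+1}-y^j)\,\dd v^2\cdots\dd v^J.
\end{equation}
Start the walk at $y^1$ at time $t_1$. At time $t_{j+1}$, partition $\R^k$ into cubes of side $\ell_j^{1/4}$. Fix a sequence of cubes that contains $(y^2,\dots,y^J)$ for some admissible $v$. Consider the event that the walk visits these cubes and that no walker moves by more than $\ell_j^{0.501}$ within $[t_j,t_{j+1}]$. By \eqref{oneblock}, its probability is at least $\Pi$ times the Gaussian probability of the sequence. On this event the walk stays ordered, because $r_j>2(\ell_j^{1/4}+\ell_j^{0.501})$. Its endpoint is $\succeq v^J$ for every admissible $v$ belonging to the sequence. Summing over the sequences gives \eqref{shadow}.

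\emph{Step 3: the first block.} Let $v^1\in W$ satisfy $\|v^1-z\|_\infty\le t_1/r_*$. Every point of the segment from $x$ to $v^1+4r_0\iota$ is $4r_0$-separated. If each walker follows this segment within distance $r_0$ during $[0,t_1]$, then the walk stays ordered and $X(t_1)\succeq y^1$. By \eqref{tube} and \eqref{mono},
\begin{equation}\label{first}
V_{t_J}(x)\ge\exp\big(-C(k+kt_1/r_0^2+|v^1-z|^2/t_1)\big)\,V_{t_J-t_1}(y^1).
\end{equation}

\emph{Step 4: integration.} Let $\mathcal S$ be the event that every increment of every coordinate of $Z$ is close to its $\PD_z$-mean: within $h_*\sqrt{t_1}$ on $[0,t_1]$, and within $(\frac1{11}\ell_j\log\ell_j)^{1/2}$ on $[t_j,t_{j+1}]$ for $j<J$. By \eqref{speed}, the mean increments on $[t_j,t_{j+1}]$ are at most $C\ell_j/g_j$. The vector $d_j=(r_{j+1}-r_j)\iota$ satisfies $\|d_j\|_\infty\le\ell_jg_j^{-1.005}$. Both bounds are smaller than $\sqrt{\ell_j}$, so $(Z(t_j))_{j\le J}$ is admissible on $\mathcal S$. Furthermore, \eqref{speed} and \eqref{speed2} show that, on $\mathcal S$,
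$$
\|Z(t_1)-z\|_\infty\le Ct_1/g_1\le t_1/r_*,\qquad|Z(t_1)-z|^2/t_1\le C(k+kt_1/a^2).
$$
Now average \eqref{first} against $\varphi_{t_1}(v^1-z)\,\dd v^1$, insert \eqref{shadow}, and recall that \eqref{DBMdens} dominates the density of $Z$. This gives
$$
V_{t_J}(x)\ge\Pi\,\Delta(z)\,\e^{-Ck-Ck^2/\sqrt a}\;\ED_z\Big[\exp\Big(-\sum_{j<J}\frac{d_j\cdot(Z(t_{j+1})-Z(t_j))+\frac12|d_j|^2}{\ell_j}\Big);\mathcal S\Big].
$$
The exponent inside the expectation is affine in $Z$, and its mean is at least $-Ck\sum_j\ell_jg_j^{-2.005}$. By Lemma~\ref{slabs}, the expectation is therefore at least
$$
\exp\Big(-Ck-Ck\sum_j\big(\ell_jg_j^{-2.005}+\ell_j^{-1/22}\big)\Big).
$$
We have $\ell_j^{-1/6}\le\ell_j^{-1/22}\le C\ell_jg_j^{-2.005}$, and
$$
\sum_j\ell_jg_j^{-2.005}\le C\int_{t_1}^\infty(t/k)^{-1.0025}\,\dd t\le Cka^{-c}.
$$
Finally, $\Delta(z)\ge(1-4/\sqrt a)^{k^2}\Delta(x)$. Let $J\to\infty$.
\end{proof}

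\subsection{Arbitrary starting points}

We measure the clustering of $x$ by
$$
\Ncal_b(x)=\#\{(i,j)\colon|x_i-x_j|\le2b^2k\}\in[k,k^2].
$$

\begin{lemma}\label{opening}
Under the Regularity Assumption, for $C\le b\le k$ and all $x\in W$,
$$
\Ecal_b(x)-\log V(x)\le Ck^2b^{-c}+Cb^2k\sqrt{\Ncal_b(x)}.
$$
\end{lemma}

\begin{proof}
Put $a=b^2$, $\Ncal=\Ncal_b(x)$ and $d=a\sqrt\Ncal$. The vector $y_j=\max_{i\le j}(x_i+a(j-i))$ is $a$-separated. For the maximising index $i$ we have $x_j-x_i\le ak$, and hence $(j-i)^2\le\Ncal$. Therefore $0\le y_j-x_j\le d$.

We claim that, with probability at least $\e^{-Ckd}$, the walk stays ordered for $T\le Cd$ steps and ends within a constant distance $h$ of a translate of $y$, in every coordinate.

Suppose first that $\alpha$ and $\alpha+h$ are atoms. Let $y_i'$ be the smallest point of $x_i+h\N_0$ that is at least $y_i$. The path $X_i(t)=\alpha t+\min(x_i+ht,y_i')$, $t\le T=\lceil d/h\rceil$, is ordered and has the required probability.

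Suppose next that the law of $Y$ dominates a multiple of Lebesgue measure on $[\alpha-h,\alpha+h]$. Put $T=\lceil2d/h\rceil$. Require $X_i(t)$ to be within $ht/(4T)$ of $x_i+\alpha t+\frac tT(y_i-x_i)$ for all $t\le T$. This preserves the order. For each walker it has probability at least $\prod_{t\le T}(ct/T)\ge\e^{-CT}$. The claim follows.

By harmonicity, \eqref{mono} and Proposition~\ref{lower},
$$
\log V(x)\ge-Ckd+\log V(y-2h\iota)\ge\log\Delta(y)-Ckd-Ck^2b^{-c}.
$$
It remains to compare $\log\Delta(y)$ with $\Ecal_b(x)$. If $x_j-x_i>2ak$, then
$$
y_j-y_i\ge\Big(1-\frac{\sqrt\Ncal}{2k}\Big)(x_j-x_i),\qquad|x_j-x_i+\ii kb|\le(1+b^{-2})(x_j-x_i).
$$
These pairs contribute at most $Ck\sqrt\Ncal+k^2b^{-2}$ to $\Ecal_b(x)-\log\Delta(y)$. Each of the at most $\Ncal$ other pairs $i<j$ contributes at most $\log(3k/(j-i))$. By the Cauchy--Schwarz inequality, their total is at most $Ck\sqrt\Ncal$. The diagonal contributes at most $k\log k\le Ck\sqrt\Ncal$.
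\end{proof}

\section{Upper bounds}\label{sec-upper}

\subsection{Our strategy}

Let $\Phi(t,y)$ vary slowly. For a free walker, $\e^{\Phi(t,X_1(t))}$ grows on average at the rate $w=\Phi_t+\frac12\Phi_y^2$. Ordered walkers of density $\rho$ lose $\pi^2\rho^3/6$ per unit of length and time. Whatever the configuration, the net gain per unit area should therefore be at most
$$
F(w)=\sup_{\rho\ge0}\Big(w\rho-\frac{\pi^2}6\rho^3\Big)=\frac{(2w_+)^{3/2}}{3\pi}.
$$
We prove this in Section~\ref{sec-block}. In Section~\ref{sec-super} we take for $\Phi$ the logarithmic potential of $\nu_t$. Then the total gain is exactly matched by the growth \eqref{production} of the energy. This controls the walk up to any time that is polynomial in $k$. Later times are handled by a direct coupling in Section~\ref{sec-late}.

\subsection{The cost of order in one block}\label{sec-block}

\begin{lemma}\label{block}
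There is $c_0>0$ such that, for all $A\ge1$ and $\lambda'<\lambda_*$, the following holds with some $\delta_0,C>0$. Let $\delta\le\delta_0$, let $g\ge\delta^{-1/c_0}$, and let $\ell\in[g^2\delta^{-2},3g^2\delta^{-2}]$ be an integer. Let $\Phi\colon[0,\ell]\times\R\to\R$ have Lipschitz first derivatives, let $w$ be measurable, and assume that
\begin{enumerate}
\item[(a)] $g|\Phi_y|+g^2|\Phi_t|\le A$;
\item[(b)] $g^2|\Phi_{yy}|+g^3|\Phi_{yt}|+g^4|\Phi_{tt}|\le\delta^{20}$;
\item[(c)] $|\Phi(t,y)-\Phi(t,y')|\le\lambda'|y-y'|^\gamma$;
\item[(d)] $\Phi_t+\frac12\Phi_y^2\le w+A\delta g^{-2}$.
\end{enumerate}
Then, for all $k$ and $x\in W$,
$$
\log\E_x\Big[\exp\sum_{i=1}^k\big(\Phi(\ell,X_i(\ell))-\Phi(0,x_i)\big);\tau>\ell\Big]\le\int_0^\ell\!\!\int_\R F(w)\,\dd y\,\dd t+C\delta k\ell g^{-2}.
$$
\end{lemma}

\begin{proof}
Put $R=g\delta^{-7}$ and $J=2\lceil2A\delta^{-7}\rceil$. Consider a group of $j\le J$ walkers that start in a cell $[z,z+R)$. Let $\Xi$ be the part of the sum in the exponent that belongs to this group. Put $\theta=\Phi_y(0,z)$ and $w_z=\Phi_t(0,z)+\theta^2/2$. We claim that
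\begin{equation}\label{group}
\log\E\big[\e^\Xi;\text{the group is ordered up to time }\ell\big]\le\ell\Big(jw_z-\frac{\pi^2j^3}{6R^2}\Big)+\frac{Cj}\delta.
\end{equation}
Both $\ell j|w_z|$ and $\ell j^3/R^2$ are at most $C\delta^{-9}$. Hence contributions to the expectation of size $\exp(-c\delta^{-10})$ can be absorbed in the error term.

Couple the $j$ walks with independent Brownian motions $B_i$ as in \eqref{coupling}. Let $\mathcal A$ be the event that all coupling errors are at most $\ell^{1/8}$ and that $|B_i(t)|\le R$ for all $i$ and $t\le\ell$. If $c_0$ is small, then $\ell^{1/8}\le\delta g$ and $\P(\mathcal A^{\rm c})\le\exp(-\delta^{-10})$.

Choose $q>1$ with $q\lambda'<\lambda_*$. For integers $0\le t<\ell$ and all $y$,
$$
\E\,\e^{q(\Phi(t+1,y+Y)-\Phi(t,y))}\le1+Cg^{-2}.
$$
This follows from Taylor's formula and $\E Y=0$ on $\{|Y|\le g\}$, and from (a) and (c) on $\{|Y|>g\}$. So $\E\e^{q\Xi}\le\exp(C\delta^{-9})$. By H\"older's inequality, $\E[\e^\Xi;\mathcal A^{\rm c}]\le\exp(-c\delta^{-10})$.

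On $\mathcal A$, Taylor's formula at $(0,z)$ gives $\Xi\le j\ell\Phi_t(0,z)+\theta\sum_iB_i(\ell)+Cj$. Number the walkers of the group by $1,\dots,j$. If they are ordered and $\mathcal A$ occurs, then the paths $x_i+2\delta gi+B_i(t)$ are ordered for all real $t\le\ell$. A common drift does not affect the order. So the Cameron--Martin formula bounds the contribution of $\mathcal A$ by $\e^{j\ell w_z+Cj}P$. Here $P$ is the probability that $j$ Brownian motions, started at these points, stay ordered up to time $\ell$. The points lie in an interval of length $R(1+C\delta)$.

The probability that one of the motions moves by more than $\delta R$ is at most $\exp(-c\delta^{-10})$. Otherwise all of them stay in an interval $I$ of length $R'\le R(1+C\delta)$, and we may take $R'\ge R$. Let $T_t$ be the heat semigroup on $\{y\in I^j\colon y_1<\dots<y_j\}$ with Dirichlet conditions. Its ground state is a determinant of sines, with eigenvalue
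$$
E=\frac{\pi^2}{2R'^2}\sum_{m=1}^jm^2\ge\frac{\pi^2j^3}{6R'^2}.
$$
Comparison with the free heat kernel gives $\|T_{g^2}\|_{L^2\to L^\infty}\le g^{-j/2}$. Hence
$$
\|T_\ell1\|_\infty\le(R'/g)^{j/2}\,\e^{-(\ell-g^2)E}\le\exp\Big(-\frac{\pi^2\ell j^3}{6R^2}+\frac{Cj}\delta\Big).
$$
This proves \eqref{group}.

Now partition $\R$ into cells of length $R$. The walkers that start in one cell form one group if there are at most $J$ of them. Otherwise we split them into groups of sizes between $J/2$ and $J$. We drop the ordering constraints between different groups, which makes the groups independent. For $j\ge J/2$, the main term in \eqref{group} is negative, since $w_z\le\frac32A^2g^{-2}$. For a cell with a single group, (a), (b) and (d) give $w_z-C\delta g^{-2}\le w$ on $[0,\ell]\times[z,z+R)$. Therefore the main term is at most
$$
\ell R\,F(w_z-C\delta g^{-2})+C\delta j\ell g^{-2}\le\int_0^\ell\!\!\int_z^{z+R}F(w)\,\dd y\,\dd t+C\delta j\ell g^{-2}.
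$$
Sum over the groups, and note that $1/\delta\le\delta\ell g^{-2}$.
\end{proof}

\subsection{The supermartingale}\label{sec-super}

Fix $b\ge C$ and a compactly supported measure $\nu$ of mass $k$. With $c_1=\min(c_0,1/22)$, put
$$
g(t)=\sqrt{b^2+t/k},\qquad\delta(t)=\min(g(t),k)^{-c_1},\qquad\eta(t)=kb+\int_0^t\frac{\delta(s)}{g(s)}\,\dd s.
$$
Since $\dd t=2kg\,\dd g$, we have
\begin{equation}\label{eta}
kg\delta\le\eta\le kb+Ckg\delta.
\end{equation}
Define
$$
\Phi(t,y)=\Re\Lcal(t,y+\ii\eta(t)),\qquad\rho(t,y)=\rho_{t,\eta(t)}(y),\qquad b_N=\eta(N)/k,
$$
and
$$
\Lambda=K_{kb}(k\mu[x],\nu)-\tfrac12K_{kb}(\nu,\nu).
$$
By \eqref{concave}, $\Lambda\ge\Ecal_b(x)$, with equality for $\nu=k\mu[x]$.

Fix a smooth function $\chi\colon[0,1]\to[0,1]$ that vanishes on $[0,\frac12]$ and has $\chi(1)=1$. For $\phi\in C_c^\infty(\R)$ and $t\le n$, put $\Psi(t,y)=k\chi(t/n)\phi(y/\sqrt{nk})$. Let $\bar\mu_n$ be the image of the probability measure $\rho(n,y)\,\dd y/k$ under $y\mapsto y/\sqrt{nk}$.

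\begin{prop}\label{super}
Assume that $\Phi$ satisfies condition {\rm(c)} of Lemma~\ref{block} for all $t$, with some $\lambda'<\lambda_*$. Let $kb^2\le N\le k^{C_*}$ and $x\in W$. Put $\mathcal R=Ck^2\min(b,k)^{-c}$, where $C$ and the lower bounds on $b$ and $k$ may depend on $\lambda'$ and $C_*$.
\begin{enumerate}
\item[(i)] We have $\log\E_x[\e^{\Ecal_{b_N}(X(N))};\tau>N]\le\Lambda+\mathcal R$.
\item[(ii)] Let $kb^2\le n\le N/2$ and $0<\eps\le\eps_0(\phi)$, and assume that $\Phi+\eps\Psi$ also satisfies {\rm(c)} for $t\le n$. Then, with $C_\phi$ depending only on $\phi$,
$$
\log\E_x\Big[\e^{\eps\sum_i\Psi(n,X_i(n))+\Ecal_{b_N}(X(N))};\tau>N\Big]\le\Lambda+\mathcal R+k^2\Big(\eps\int\phi\,\dd\bar\mu_n+C_\phi\eps^{3/2}\Big).
$$
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $\Im z\ge\eta/2$ we have $|G|\le\min(2/b,\sqrt{k/t})\le C/g$. By Cauchy's estimate and \eqref{eta}, $|\partial_zG|\le C/(k\delta g^2)$ at $z=y+\ii\eta$. Also $\dot\eta=\delta/g$ and $|\ddot\eta|\le C/(kg^3)$. By \eqref{burgers},
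$$
\Phi_y=\Re G,\qquad\Phi_t=-\tfrac12\Re(G^2)+\pi\dot\eta\rho,\qquad\Phi_t+\tfrac12\Phi_y^2=\frac{\pi^2}2\rho^2+\pi\dot\eta\rho.
$$
So (a) holds with an absolute constant $A$, and (d) holds with $w=\pi^2\rho^2/2$. The left side of (b) is at most $C/(k\delta)\le C\delta^{21}$.

Divide $[0,N]$ into blocks whose lengths lie between $g^2\delta^{-2}$ and $3g^2\delta^{-2}$, evaluated at the left endpoints. This is possible since $\delta^{-2}\le k^{1/11}$, and for the same reason $g$ and $\delta$ are nearly constant on each block. Apply Lemma~\ref{block} on each block, and use the Markov property and $F(\pi^2\rho^2/2)=\pi^2\rho^3/3$. We get
\begin{equation}\label{telescope}
\log\E_x\big[\e^{\sum_i\Phi(N,X_i(N))};\tau>N\big]\le\sum_i\Phi(0,x_i)+\frac{\pi^2}3\int_0^N\!\!\int\rho^3+Ck\int_0^N\frac\delta{g^2}\,\dd t.
\end{equation}
The last term is at most $Ck^2(b^{-c_1}+k^{-c_1}\log k)\le\mathcal R$. Since $K_\eta$ increases with $\eta$, \eqref{production} bounds the middle term by $\frac12K_{\eta(N)}(\nu_N,\nu_N)-\frac12K_{kb}(\nu,\nu)$. The first term is $K_{kb}(k\mu[x],\nu)$. Finally, by \eqref{concave},
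$$
\Ecal_{b_N}(y)\le\sum_i\Phi(N,y_i)-\tfrac12K_{\eta(N)}(\nu_N,\nu_N),\qquad y\in\R^k.
$$
This proves (i).

(ii) Choose the blocks such that $n$ is an endpoint, and use $\Phi+\eps\Psi$ in place of $\Phi$ on $[0,n]$. On the support of $\Psi$ we have $g^2\asymp n/k$. So (a) and (b) remain true for $\eps\le\eps_0(\phi)$, and (d) holds with
$$
w=\frac{\pi^2}2\rho^2+\eps(\Psi_t+\Phi_y\Psi_y)+\frac{\eps^2}2\Psi_y^2.
$$
The function $F'$ is $\frac12$-H\"older continuous, and $F'(\pi^2\rho^2/2)=\rho$. Hence
$$
F(w)\le\frac{\pi^2}3\rho^3+\eps\rho(\Psi_t+\Phi_y\Psi_y)+C_\phi\eps^{3/2}g^{-3}\mathbf 1_{\operatorname{supp}\Psi}.
$$
The integral of $g^{-3}$ over the support of $\Psi$ is at most $C_\phi k^2$. From \eqref{burgers} we obtain the continuity equation $\rho_t+(\rho\Phi_y+\dot\eta\Phi_y/\pi)_y=0$. Therefore
$$
\int_0^n\!\!\int\rho(\Psi_t+\Phi_y\Psi_y)=\int\Psi(n,\cdot)\rho(n,\cdot)-\frac1\pi\int_0^n\!\!\int\dot\eta\,\Phi_y\Psi_y\le k^2\int\phi\,\dd\bar\mu_n+C_\phi\delta(0)k^2.
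$$
Add these terms to \eqref{telescope} and conclude as before.
\end{proof}

\subsection{Late times}\label{sec-late}

\begin{lemma}\label{late}
There is an integer $C_0$ such that the following holds with $a_*=k^{C_0}$. Let $x\in W$, $n\in\N$, and let $A\subset\R^k$ be a Borel set. Let $A^+$ be its neighbourhood of radius $2k(a_*+n^{1/4})$ in the maximum norm. Then
$$
V(x)\,\hP_x(X(n)\in A)\le\Delta(x+a_*\iota)\Big(\e^{-k^3}+2\,\PD_{x+a_*\iota}(Z(n)\in A^+)^{1/2}\Big).
$$
In particular, $V(x)\le3\Delta(x+a_*\iota)$.
\end{lemma}

\begin{proof}
We begin with a Brownian estimate. Let $T\ge a_*^4$, $r(t)=(T+t)^{1/4}$, $y\in W$ and $\widetilde Z(t)=y+B(t)+r(t)\iota$, where $B$ is a Brownian motion in $\R^k$. For any set $\mathcal C$ of paths on $[0,N]$,
\begin{equation}\label{shifted}
\E\big[\Delta(\widetilde Z(N));\ \widetilde Z([0,N])\subset W,\ \widetilde Z\in\mathcal C\big]\le2\,\Delta(y+r(0)\iota)\,\PD_{y+r(0)\iota}(Z\in\mathcal C)^{1/2}.
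\end{equation}
Indeed, by the Cameron--Martin formula the left side is at most $\Delta(y+r(0)\iota)\,\ED[\exp(\int_0^N\dot r\,\iota\cdot\dd Z);Z\in\mathcal C]$. By \eqref{conc}, applied to Riemann sums, and \eqref{speed},
$$
\log\ED\exp\Big(2\int_0^N\dot r\,\iota\cdot\dd Z\Big)\le Ck^{5/2}\int_0^\infty\frac{\dot r}{\sqrt t}\,\dd t+2k^3\int_0^\infty\dot r^2\,\dd t\le Ck^{5/2}T^{-1/4}+Ck^3T^{-1/2}.
$$
This is at most $\log4$ if $C_0\ge3$. The Cauchy--Schwarz inequality gives \eqref{shifted}.

Put $T_j=2^ja_*^4$, $I_0=[0,T_0]$ and $I_j=[T_{j-1},T_j]$. Apply \eqref{coupling} independently to the increments of each walker on each $I_j$. Let $\mathcal B_j$ be the event that some coupling error on $I_j$ exceeds $T_j^{1/8}$. Then $\P(\mathcal B_j)\le\exp(-T_j^c)$ if $C_0$ is large. By \eqref{Vdef} and Fatou's lemma, it suffices to bound $\E_x[\Delta(X(N));X(n)\in A,\tau>N]$ for $N=T_J$, uniformly in large $J$.

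Suppose that none of $\mathcal B_0,\dots,\mathcal B_J$ occurs. Take $T=T_0$ and $y=x$. The accumulated coupling error at time $t$ is at most $C(T+t)^{1/8}\le r(t)/2$. Hence $\widetilde Z(t)\succeq X(\lfloor t\rfloor)$ for all $t\le N$, and $X(n)\in A$ implies $\widetilde Z(n)\in A^+$. So \eqref{shifted} gives the second term of the assertion.

Suppose next that $\mathcal B_j$ is the last of these events to occur. Apply the same argument from time $T_j$ on, with $T=T_j$. The contribution of this case is at most
$$
2\,\E_x\big[\Delta(X(T_j)+T_j^{1/4}\iota);\tau>T_j,\mathcal B_j\big]\le2\,\Delta(x+a_*\iota)\,\E\big[(T_j^{1/4}+2\|S(T_j)\|_\infty)^{k^2};\mathcal B_j\big].
$$
The $L^p$-norm of $\|S(T)\|_\infty$ is at most $kT(Cp)^{1/\gamma}$. By the Cauchy--Schwarz inequality, the last expectation is at most $T_j^{Ck^2}\exp(-T_j^c/2)$. The sum over $j$ is at most $\e^{-k^3}/2$ if $C_0$ is large.
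\end{proof}

Fix $N_*=k^{C_1}$ with an integer $C_1\ge2C_0+5+2/\gamma$. For $N\ge N_*$, \eqref{eta} gives $b_N\ge ka_*$. Then $|u|+ka_*\le(1+k^{-2})^{1/2}|u+\ii kb_N|$ for all real $u$, and therefore
\begin{equation}\label{terminal}
V(y)\le3\Delta(y+a_*\iota)\le4\,\e^{\Ecal_{b_N}(y)},\qquad y\in W,\ N\ge N_*.
\end{equation}

\begin{cor}\label{Vupper}
Let $\gamma=1$. For $C\le b\le k$ and all $x\in W$, we have $\log V(x)\le\Ecal_b(x)+Ck^2b^{-c}$. Moreover, Theorem~\ref{Vthm} holds.
\end{cor}

\begin{proof}
Take $\nu=k\mu[x]$. Condition (c) holds because $|\Phi_y|\le1/b$. Now combine $V(x)=\E_x[V(X(N_*));\tau>N_*]$ with \eqref{terminal} and Proposition~\ref{super}(i). If $x$ is $a$-separated and $b=\min(a,k)^{1/2}$, then
$$
\Ecal_b(x)-\log\Delta(x)\le k\log k+k\sum_{d\ge1}\log\Big(1+\frac{k^2b^2}{a^2d^2}\Big)\le k\log k+Ck^2b/a.
$$
This gives the upper bound in Theorem~\ref{Vthm}. The lower bound is Proposition~\ref{lower}.
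\end{proof}

\section{The semicircle law and its free convolutions}\label{sec-LLN}

\subsection{A criterion}

The law of large numbers holds as soon as the upper bound $\Lambda$ for $\log V(x)$ is almost attained.

\begin{prop}\label{criterion}
Let $k\to\infty$, and let $x$ and $n$ depend on $k$, with $k=O((nk)^{\gamma/2})$. Let $\mu$ be a probability measure and $\lambda''<\lambda_*$. Suppose that, for every $\beta\in(0,1)$, there are $\lambda'<\lambda_*$ and sequences $b\to\infty$ and $\nu$ such that, for large $k$,
\begin{enumerate}
\item[(H1)] $\Lambda-\log V(x)\le\beta k^2$;
\item[(H2)] $b\le\min(\beta\sqrt{n/k},k^{1/\gamma})$, and the image of $\nu/k$ under $y\mapsto y/\sqrt{nk}$ is within L\'evy distance $\beta$ of $\mu$;
\item[(H3)] $\Phi(t,\cdot)$ is $\gamma$-H\"older with constant $\lambda'$ for all $t$, and with constant $\lambda''$ for $t\ge n/2$.
\end{enumerate}
Suppose also that either $n$ is bounded by a power of $k$, or $\mu[x/\sqrt{nk}]\to\mu$. Then $\mu[X(n)/\sqrt{nk}]\to\mu\boxplus\sigma_1$ in $\hP_x$-probability.
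\end{prop}

\begin{proof}
Fix $\phi\in C_c^\infty(\R)$ and $\kappa>0$. Let $A$ be the set of those $y$ for which
$$
\int\phi\,\dd\mu\big[y/\sqrt{nk}\,\big]\ge\int\phi\,\dd(\mu\boxplus\sigma_1)+2\kappa.
$$
It suffices to show that $\hP_x(X(n)\in A)\to0$. Passing to subsequences, we distinguish two cases.

\emph{Case 1: $n$ is bounded by a power of $k$.} The $\gamma$-H\"older constant of $\Psi(t,\cdot)$ is at most $C_\phi k(nk)^{-\gamma/2}$, which is bounded. Choose $\eps\le\eps_0(\phi)$ so small that $C_\phi\eps^{1/2}\le\kappa/2$ in Proposition~\ref{super}(ii), and that $\Phi+\eps\Psi$ has a H\"older constant bounded away from $\lambda_*$ on $[n/2,n]$. By (H3), this choice does not depend on $\beta$.

The measure $\bar\mu_n$ arises from the measure in (H2) by free convolution with $\sigma_1$, followed by convolution with a Cauchy law of width $\eta(n)/\sqrt{nk}\le\beta+o(1)$. Free convolution is weakly continuous \cite{BV93}. Hence $\int\phi\,\dd\bar\mu_n\le\int\phi\,\dd(\mu\boxplus\sigma_1)+\kappa$ for small $\beta$ and large $k$. Apply \eqref{terminal} and Proposition~\ref{super}(ii) with $N=\max(2n,N_*)$. Markov's inequality and (H1) give
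$$
\hP_x(X(n)\in A)\le4\exp\big(k^2(\beta+o(1)-\eps\kappa/2)\big).
$$
This tends to zero if $\beta$ is small.

\emph{Case 2: $\log n/\log k\to\infty$.} By (H1), $\log V(x)\ge\Ecal_b(x)-k^2$. Together with Lemma~\ref{late}, this bounds the density of $\hP_x$ with respect to $\P_x$ up to time $N_*$ by $k^{Ck^2}(1+2\|S(N_*)\|_\infty)^{k^2}$. Hence $\hE_x\|S(N_*)\|_\infty^{k^2}\le k^{Ck^2}$. So $\|X(N_*)-x\|_\infty\le k^{C}$ with probability tending to one, for a suitable $C$.

For $y\in W$ with $\|y-x\|_\infty\le k^C$, we have $\mu[(y+a_*\iota)/\sqrt{nk}]\to\mu$. Let $A^+$ be as in Lemma~\ref{late}, for the time $n-N_*$; its radius is $o(\sqrt{nk})$. By Pastur's theorem \cite{Pa72} and \eqref{conc},
$$
\PD_{y+a_*\iota}(Z(n-N_*)\in A^+)\le\e^{-2c'k^2},
$$
uniformly in these $y$, with $c'>0$ depending only on $\phi$ and $\kappa$. The Markov property and Lemma~\ref{late} yield
$$
\hP_x(X(n)\in A)\le o(1)+3\,\e^{-c'k^2}\,\hE_x\Big[\frac{\Delta(X(N_*)+a_*\iota)}{V(X(N_*))}\Big].
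$$
The last expectation equals $\E_x[\Delta(X(N_*)+a_*\iota);\tau>N_*]/V(x)$. By \eqref{terminal}, Proposition~\ref{super}(i) and (H1), it is at most $\exp(k^2(\beta+o(1)))$. Take $\beta<c'$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}\label{sec-i}

Here $\gamma=1$. If the starting point is clustered, then (H1) may fail, and we first let the clusters dissolve. By Lemma~\ref{opening} and Corollary~\ref{Vupper}, for every large fixed $b$,
\begin{equation}\label{crude}
|\log V(y)-\Ecal_b(y)|\le C_bk^2,\qquad y\in W.
\end{equation}
So the density of $\hP_x$ with respect to $\P_x$ up to time $m$ is at most $\exp(2C_bk^2+\frac1b\sum_{t\le m}\sum_i|Y_i(t)|)$. Suppose that $\E\e^{\lambda|Y|^p}<\infty$ for some $p\ge1$ and $\lambda>0$, and take $b\ge2/\lambda$. Then $\hE_x\exp(\frac\lambda2\sum_{t\le m}\sum_i|Y_i(t)|^p)\le\e^{Ck^2+Ckm}$. Jensen's inequality gives
\begin{equation}\label{apriori}
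\frac1{km}\sum_{t=1}^m\sum_{i=1}^k\hE_x|Y_i(t)|^p\le C,\qquad m\ge k,\ x\in W.
\end{equation}

Put $m=\lceil k\min(k,n/k)^{1/4}\rceil$. Then $m/k\to\infty$ and $m=o(\sqrt{nk})$. By \eqref{apriori} with $p=1$, we have $\mu[X(m)/\sqrt{nk}]\to\mu$ in probability.

Fix a large $b$, and apply Proposition~\ref{super}(i) with $\nu=k\mu[x]$ and $N=m$. Together with \eqref{crude}, it gives
$$
\hE_x\big[\e^{\Ecal_{b_m}(X(m))-\Ecal_b(X(m))}\big]\le\frac{\e^{C_bk^2}}{V(x)}\,\E_x\big[\e^{\Ecal_{b_m}(X(m))};\tau>m\big]\le\e^{C_b'k^2}.
$$
On the other hand, $\Ecal_{b_m}-\Ecal_b\ge\frac12\Ncal_b\log(b_m/(3b^2))$, and $b_m\to\infty$ by \eqref{eta}. Hence $\Ncal_b(X(m))/k^2\to0$ in probability, for every large fixed $b$.

We now use the Markov property at time $m=o(n)$, and pass to almost surely convergent subsequences. This reduces the theorem to deterministic starting points $x$ with $\mu[x/\sqrt{nk}]\to\mu$ and $\Ncal_b(x)=o(k^2)$ for every fixed $b$. For these we can let $b\to\infty$ so slowly that $b\le k$, $b=o(\sqrt{n/k})$ and $b^2\sqrt{\Ncal_b(x)}=o(k)$. Take $\nu=k\mu[x]$. Then $\Lambda=\Ecal_b(x)$, and (H1) follows from Lemma~\ref{opening}. Condition (H2) is clear, and (H3) holds because $|\Phi_y|\le1/b$. Proposition~\ref{criterion} completes the proof.\qed

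\subsection{Proof of Theorem~\ref{main}(ii)}\label{sec-ii}

Here $\lambda_*=\lambda$. For $\Im z\ge0$ let $\Upsilon_s(z)=\int\log|z-y|\,(\upsilon\boxplus\sigma_s)(\dd y)$. By \eqref{ullman}, $\upsilon$ is a mixture of arcsine laws. So $\Upsilon_0$ is continuous and even, and
$$
\Upsilon_0'(y)=\frac\gamma{r^\gamma}\int_0^{\min(y,r)}\frac{u^{\gamma-1}\,\dd u}{\sqrt{y^2-u^2}},\qquad y>0.
$$
This derivative is positive and strictly decreasing. It equals $\lambda\gamma y^{\gamma-1}$ on $(0,r]$ and is smaller beyond $r$. Thus
\begin{equation}\label{EL}
\Upsilon_0(y)-\Upsilon_0(0)\le\lambda|y|^\gamma,\qquad y\in\R,\qquad\text{with equality for }|y|\le r.
\end{equation}
The next lemma expresses that a large jump after time zero does not pay.

\begin{lemma}\label{holder}
For all $s\ge0$, $\Im z>0$ and $h\in\R$, we have $\Upsilon_s(z+h)-\Upsilon_s(z)\le\lambda|h|^\gamma$. For every $s_0>0$ there is $\lambda''<\lambda$ such that the same holds with $\lambda''$ for all $s\ge s_0$.
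\end{lemma}

\begin{proof}
Let $h\neq0$ and $u_s(z)=\Upsilon_s(z+h)-\Upsilon_s(z)$. For real $y$, concavity and \eqref{EL} give
$$
u_0(y)\le\Upsilon_0(|y|+|h|)-\Upsilon_0(|y|)\le\Upsilon_0(|h|)-\Upsilon_0(0)\le\lambda|h|^\gamma,
$$
and the middle inequality is strict unless $y=0$. Since $u_0$ is the Poisson integral of its boundary values, $u_0(\omega)<\lambda|h|^\gamma$ for all $\omega\ne0$ with $\Im\omega\ge0$.

We use \eqref{burgers} for the measure $\upsilon$, that is, with mass one. It shows that $u_s(z_s)$ is constant along the solutions of
$$
\dot z_s=\tfrac12\big(G(s,z_s+h)+G(s,z_s)\big).
$$
As $\Im G<0$, the solution through $(s,z)$ can be followed back to a point $\omega=z_0$ in the upper half-plane. Hence $u_s(z)=u_0(\omega)$, and the first assertion follows.

Let $s\ge s_0$. We claim that $|\omega|\ge c(s_0)>0$. The density of $\upsilon$ is bounded below near $0$, so $-\Im G(0,\cdot)\ge c$ near $0$. By \eqref{burgers}, $G(s',z_{s'})$ is the value of $G(0,\cdot)$ at a point within $3\sqrt{s'}$ of $\omega$. If $\omega$ is near $0$, then $\Im z_{s'}\le\Im\omega-cs'/2$ for all $s'$ below a small constant. Since $\Im z_{s'}>0$ for $s'\le s_0$, the claim follows.

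The function $u_0(\omega)$ is continuous in $(\omega,h)$ and vanishes as $\omega\to\infty$. So the second assertion holds for $h$ in any compact subset of $\R\setminus\{0\}$. For small $h$ use $|u_s|\le|h|/\sqrt{s_0}$. For large $h$ use $u_0\le\Upsilon_0(|h|)-\Upsilon_0(0)=O(\log|h|)$.
\end{proof}

Put
$$
I=\frac12\int\Upsilon_0\,\dd\upsilon-\lambda\int|y|^\gamma\,\upsilon(\dd y)=\Upsilon_0(0)-\frac12\int\Upsilon_0\,\dd\upsilon,
$$
where the second equality follows from \eqref{EL}. We first show that
\begin{equation}\label{jump}
\log V(x)\ge\frac{k^2}{2\gamma}\log k+k^2(I-o(1)).
\end{equation}
Let $q_i$ be the $(i-\frac12)/k$-quantile of $\upsilon$. Fix $\alpha$ with $0<2\alpha<1/\gamma-1$, and put
$$
y_i=k^{1/\gamma}q_i+k^\alpha i\pm k^{1+2\alpha},
$$
with the plus sign if and only if $q_i\ge0$. Then $\min_i|y_i|\to\infty$. So the event that $Y_i(1)\in[y_i,y_i+h]$ for all $i$ has probability $\exp(-k^2(\lambda\int|y|^\gamma\,\dd\upsilon+o(1)))$. On this event $X(1)$ is $(k^\alpha-h)$-separated, and $X(1)\succeq k^{1/\gamma}q$. By Proposition~\ref{lower}, $\log V(X(1))\ge\log\Delta(k^{1/\gamma}q)-o(k^2)$.

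The density of $\upsilon$ is at most $C|y|^{\gamma-1}$, so that $q_j-q_i\ge c((j-i)/k)^{1/\gamma}$ for $i<j$. Hence the Riemann sums $k^{-2}\log\Delta(q)$ converge to $\frac12\int\Upsilon_0\,\dd\upsilon$. Now \eqref{jump} follows from the harmonicity of $V$.

Let $\beta'\in(0,1)$ be small. Put $b=\beta'k^{1/\gamma-1}$ and $\Theta=(1+\beta')k^{1/\gamma}$. Let $\nu/k$ be the image of $\upsilon$ under $y\mapsto\Theta y$. Then
$$
\Phi(t,y)=k\log\Theta+k\,\Upsilon_{kt/\Theta^2}\big((y+\ii\eta(t))/\Theta\big).
$$
Since $nk/\Theta^2$ is bounded below, uniformly in $\beta'$, Lemma~\ref{holder} gives (H3) with $\lambda'=\lambda(1+\beta')^{-\gamma}$. As $\|x\|_\infty=o(k^{1/\gamma})$, the continuity of $\Upsilon_0$ gives
$$
\lim_{\beta'\downarrow0}\,\lim_{k\to\infty}\Big(\frac\Lambda{k^2}-\frac{\log k}{2\gamma}\Big)=\Upsilon_0(0)-\frac12\int\Upsilon_0\,\dd\upsilon=I.
$$
Together with \eqref{jump}, this is (H1) for small $\beta'$. If $n/k^{2/\gamma-1}\to t\in(0,\infty)$, then (H2) holds for small $\beta'$, with $\mu$ the image of $\upsilon$ under $y\mapsto y/\sqrt t$. If this ratio diverges, then (H2) holds with $\mu=\delta_0$, and also $\mu[x/\sqrt{nk}]\to\delta_0$. In both cases Proposition~\ref{criterion} gives the assertion.\qed

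\section{The dense regime}\label{sec-dense}

In this section we prove Theorem~\ref{main}(iii), so now $\gamma>1$. Put $\gamma'=\gamma/(\gamma-1)$. The only input from the preceding sections is \eqref{apriori} with $p=\gamma$, together with the polynomial growth of $V$. After rescaling space, we may assume that $U(y)\sim|y|^\gamma/\gamma$. Convexity near $\pm\infty$ then gives
\begin{equation}\label{Uasy}
U'(y)\sim\sign(y)|y|^{\gamma-1},\qquad H(y):=yU'(y)-U(y)\sim|y|^\gamma/\gamma',\qquad|y|\to\infty.
\end{equation}
We write $p_i(t)=U'(Y_i(t))$. For a random vector $f$ we put $\langle f\rangle=\frac1k\sum_i\hE_xf_i$. Products and functions of vectors are taken coordinatewise.

\subsection{Deformations that preserve the order}

Apply an injective $C^1$ map of $W^T$ into itself, with Jacobian $\mathcal J>0$, to $(X(1),\dots,X(T))$. Leave $X(0)$ and $X(T+1)$ unchanged, and let $\widetilde Y(t)$ be the steps of the new path. Then
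\begin{equation}\label{deform}
\hE_x\sum_{t\le T+1}\sum_i\big(U(\widetilde Y_i(t))-U(Y_i(t))\big)\ge\hE_x\log\mathcal J.
\end{equation}
Indeed, the density of $(X(1),\dots,X(T+1))$ on $W^{T+1}$ is $\e^{-\sum U(Y_i(t))}V(X(T+1))/V(x)$. A change of variables gives $\hE_x[\mathcal J\e^{-\sum(U(\widetilde Y)-U(Y))}]\le1$, and Jensen's inequality gives \eqref{deform}. Note that the unknown function $V$ has dropped out. All moments of the steps are finite under $\hP_x$, so we may differentiate the left side of \eqref{deform} in the deformation parameters below.

A contraction gives an upper bound on the steps.

\begin{lemma}\label{contract}
There is $C_2$ such that, with $\beta_t=\langle\mathbf 1\{|X(t)-x|\le C_2t\}\rangle$,
$$
\frac1T\sum_{t\le T}\langle H(Y(t))\rangle\le C+\sum_{t=T}^{k-1}\frac{1+C_2\beta_t}{t+1},\qquad1\le T\le k.
$$
\end{lemma}

\begin{proof}
Replace $X(t)$ by $x+(1-\eps)(X(t)-x)$ for $1\le t\le T$. The Jacobian is $(1-\eps)^{kT}$. Letting $\eps\downarrow0$ in \eqref{deform}, we get
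\begin{equation}\label{virial}
\sum_{t\le T}\langle p(t)Y(t)\rangle\le T+\sum_{t\le T}\langle p(T+1)Y(t)\rangle.
\end{equation}
The quantity $U(y)+H(y')-U'(y')y$ is the height of $U$ at $y$ above its tangent at $y'$. If $|y'|$ is large, it is nonnegative for all $y$, by convexity near $\pm\infty$ and \eqref{Uasy}. For the remaining $y'$ it is at least $|y|-C_2$. Therefore
$$
\frac1T\sum_{t\le T}\langle p(T+1)Y(t)\rangle\le\frac1T\sum_{t\le T}\langle U(Y(t))\rangle+\langle H(Y(T+1))\rangle+C_2\beta_T.
$$
Let $u_T$ denote the left side of the assertion. Since $p(t)Y(t)=U(Y(t))+H(Y(t))$, \eqref{virial} gives $u_T\le1+C_2\beta_T+\langle H(Y(T+1))\rangle$. Equivalently,
$$
u_T\le u_{T+1}+\frac{1+C_2\beta_T}{T+1}.
$$
Finally, $u_k\le C$ by \eqref{apriori}.
\end{proof}

An expansion gives a lower bound. Fix an integer $M\ge2$, a number $\alpha\in[0,\frac12)$, and a strictly increasing $C^1$ function $q$ on $[\alpha,1-\alpha]$. Let $i_0<\dots<i_J$ be a maximal progression of difference $M$ in $\{1,\dots,k\}\cap[\alpha k,(1-\alpha)k]$. Put $\bar q_i=q(i/k)$ for $i_0\le i\le i_J$, and continue $\bar q$ as a constant on both sides. Put $d_j=\bar q_{i_j}-\bar q_{i_{j-1}}$ and $D_j(t)=X_{i_j}(t)-X_{i_{j-1}}(t)$.

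\begin{lemma}\label{expand}
For $1\le T<k/2$,
$$
\frac{M-1}k\sum_{T\le t<k/2}\hE_x\sum_{j=1}^J\frac{d_j}{D_j(t)}\le\frac1T\sum_{t\le T}\langle p(t)\bar q\rangle+C(M,\alpha,q).
$$
\end{lemma}

\begin{proof}
For $y\in W$, define $\xi(y)\in\R^k$ as follows. Put $\xi_i=\bar q_i$ for $i\le i_0$ and for $i\ge i_J$, and
$$
\xi_i=\bar q_{i_{j-1}}+d_j\,\frac{y_i-y_{i_{j-1}}}{y_{i_j}-y_{i_{j-1}}},\qquad i_{j-1}\le i\le i_j.
$$
The map $y\mapsto y+\eps\xi(y)$ translates the points $y_{i_j}$ and moves the points between them affinely. It maps $W$ injectively into $W$, with Jacobian $\prod_j(1+\eps d_j/(y_{i_j}-y_{i_{j-1}}))^{M-1}$. Moreover, $\|\xi(y)-\bar q\|_\infty\le CM/k$ for all $y$.

By \eqref{apriori}, $\sum_{t\le k}\langle|p(t)|\rangle\le Ck$. So there is $T'\in[k/2,k]$ with $\langle|p(T')|\rangle\le C$. Fix $t_0\le T$, and apply the map at all times $t_0\le t<T'$. Divide \eqref{deform} by $\eps k$ and let $\eps\downarrow0$, using monotone convergence on the right. We get
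$$
\frac{M-1}k\sum_{t_0\le t<T'}\hE_x\sum_j\frac{d_j}{D_j(t)}\le\langle p(t_0)\bar q\rangle-\langle p(T')\bar q\rangle+\frac{CM}k\sum_{t\le k}\langle|p(t)|\rangle.
$$
The last two terms are bounded. Average over $t_0\le T$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(iii)}

\emph{Step 1: few walkers are slow.} Put $L_T=1+\log(k/T)$. By Lemma~\ref{contract} and \eqref{Uasy},
$$
\frac1T\sum_{t\le T}\langle|p(t)|\rangle\le CL_T^{1/\gamma'},\qquad T\le k.
$$
Apply Lemma~\ref{expand} with $M=2$, $\alpha=0$ and $q(u)=u$. For $t\ge n$, the walkers counted in $\beta_t$ lie in $[-Ct,Ct]$, because $\|x\|_\infty=O(n)$. If $m$ walkers lie in this interval, then at least $(m-3)/2$ of the $D_j(t)$ have a total of at most $2Ct$. By the Cauchy--Schwarz inequality, $\sum_j1/D_j(t)\ge c(m-3)_+^2/t$. Hence
$$
\sum_{t=T}^k\frac{\beta_t^2}t\le CL_T^{1/\gamma'},\qquad\text{and so}\qquad\sum_{t=T}^k\frac{\beta_t}t\le CL_T^{\frac12+\frac1{2\gamma'}},\qquad n\le T\le k.
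$$
The last exponent is smaller than one. We insert this bound in Lemma~\ref{contract} and use \eqref{Uasy}. For every $\eps>0$ and $n\le T\le k$, this gives
\begin{equation}\label{sharp}
\max\Big\{\frac1T\sum_{t\le T}\langle|Y(t)|^\gamma\rangle,\ \frac1T\sum_{t\le T}\langle|p(t)|^{\gamma'}\rangle,\ \frac{\langle|X(T)|^\gamma\rangle}{T^\gamma}\Big\}\le(1+\eps)\gamma'\log\frac kT+C_\eps.
\end{equation}
The bound on the third term follows from that on the first, by Minkowski's inequality and $\|x\|_\infty=O(T)$.

\emph{Step 2: the matching lower bound.} Let $f$ be the probability density proportional to $\e^{-|y|^\gamma/\gamma}$, and let $q$ be its quantile function. Then $\int_0^1|q|^\gamma=1$. The function $h=f\circ q=1/q'$ vanishes at $0$ and $1$, and $h'=-q^*$, where $q^*=\sign(q)|q|^{\gamma-1}$. Summation by parts and H\"older's inequality give, for every $y\in W$,
\begin{equation}\label{parts}
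\sum_{i=1}^{k-1}h(i/k)(y_{i+1}-y_i)=\sum_{i=1}^ky_i\int_{(i-1)/k}^{i/k}q^*\le\Big(\frac1k\sum_i|y_i|^\gamma\Big)^{1/\gamma}.
\end{equation}
Apply Lemma~\ref{expand} with this $q$, a small $\alpha>0$ and a large $M$. We have $1/d_j=(1+o(1))\frac kMh(i/k)$, uniformly in $j$ and $i_{j-1}\le i\le i_j$. So \eqref{parts} gives
$$
\hE_x\sum_j\frac{D_j(t)}{d_j}\le(1+o(1))\frac kM\langle|X(t)|^\gamma\rangle^{1/\gamma}.
$$
Since $J=(1-2\alpha+o(1))k/M$, the Cauchy--Schwarz inequality yields, uniformly in $t$,
$$
\frac{M-1}k\,\hE_x\sum_j\frac{d_j}{D_j(t)}\ge\frac{(1-1/M)(1-2\alpha)^2-o(1)}{\langle|X(t)|^\gamma\rangle^{1/\gamma}}.
$$
Put $L=\gamma'\log(k/n)$, which tends to infinity. By \eqref{sharp},
$$
\sum_{n\le t<k/2}\langle|X(t)|^\gamma\rangle^{-1/\gamma}\ge\sum_{n\le t<k/2}\frac1{t\,((1+\eps)\gamma'\log(k/t)+C_\eps)^{1/\gamma}}=\big((1+\eps)^{-1/\gamma}+o(1)\big)L^{1/\gamma'}.
$$
As $\eps$ is arbitrary, Lemma~\ref{expand} with $T=n$ shows that
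\begin{equation}\label{match}
\liminf_{k\to\infty}\frac1{nL^{1/\gamma'}}\sum_{t\le n}\langle p(t)\bar q\rangle\ge(1-1/M)(1-2\alpha)^2.
\end{equation}

\emph{Step 3: equality in H\"older's inequality.} Let $t$ be uniform on $\{1,\dots,n\}$ and $u$ uniform on $(0,1)$, independently of each other and of the walk. Put
$$
P=L^{-1/\gamma'}p_{\lceil uk\rceil}(t),\qquad Q=L^{-1/\gamma}Y_{\lceil uk\rceil}(t).
$$
By \eqref{sharp}, $\limsup\|P\|_{\gamma'}\le1$ and $\limsup\|Q\|_\gamma\le1$. The function $u\mapsto\bar q_{\lceil uk\rceil}$ approaches $q$ in $L^\gamma$ as $k\to\infty$ and then $\alpha\downarrow0$. So \eqref{match} gives $\liminf\E[Pq(u)]\ge1$.

We have $\|q\|_\gamma=\|q^*\|_{\gamma'}=\int_0^1qq^*=1$. Hence $\liminf\|\frac12(P+q^*(u))\|_{\gamma'}\ge1$. The uniform convexity of $L^{\gamma'}$ implies that $\|P-q^*(u)\|_{\gamma'}\to0$. By \eqref{Uasy}, $Q-q(u)\to0$ in probability. Since $\limsup\|Q\|_\gamma\le\|q\|_\gamma$, this convergence also holds in $L^\gamma$. Averaging over $t$ and using $\|x\|_\infty=O(n)$, we arrive at
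$$
\hE_x\int_0^1\Big|\frac{X_{\lceil uk\rceil}(n)}{nL^{1/\gamma}}-q(u)\Big|^\gamma\,\dd u\longrightarrow0.
$$
Thus $\mu[X(n)/(nL^{1/\gamma})]$ converges in probability to the law with density $f$. Undoing the rescaling of space gives the assertion.\qed

\end{document}
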